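\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]

\newcommand{\R}{\mathbb{R}}
\newcommand{\mpek}{M^{\mathrm{Pek}}}
\newcommand{\Esc}{E_{\mathrm{sc}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1}}:}

\title{The effective mass quotient of regular polarons\\ at strong coupling: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
My\'sliwy and Seiringer showed that, for a polaron with a regular form factor
and a dispersion relation of superfluid type, the effective mass quotient obeys
the Landau--Pekar formula at strong coupling. Their theorem rests on two
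parabolic bounds on the ground state energy at fixed total momentum. We give a
short, self-contained proof of both bounds, under the same assumptions and with
smaller error terms. The main simplification concerns the upper bound. The
energy of the trial state in excess of the semiclassical value is the integral
of one explicit kernel against an overlap function, and the real part of this
kernel is nowhere positive. An elementary inequality and a bound on a phase then
replace the separate asymptotic analysis of the kinetic, field and interaction
energies.
\end{abstract}

\section{Introduction and main results}

\subsection{The model}

A polaron is a quantum particle together with the deformation it creates in the
surrounding medium. Landau and Pekar \cite{LanPek} predicted its mass at strong
coupling by treating the deformation as a classical field. We consider this
prediction for the models studied by My\'sliwy and Seiringer \cite{MS}. With
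$\mathcal F$ the bosonic Fock space over $L^2(\R^d)$, $d\geq1$, their Hamiltonian
on $L^2(\R^d)\otimes\mathcal F$ is
\begin{equation}
\mathbb H=-\frac{\Delta_x}{2m}+\int\epsilon(k)a_k^\dagger a_k\,dk
+\sqrt\alpha\int\left(v(k)e^{ik\cdot x}a_k+\overline{v(k)}e^{-ik\cdot x}a_k^\dagger\right)dk .
\end{equation}
Here $m>0$ is the bare mass, $\alpha>0$ the coupling constant, $\epsilon$ the
dispersion relation and $v\not\equiv0$ the form factor. Let $h$ and $\eta$ be the
inverse Fourier transforms of $v/\sqrt\epsilon$ and $v$, normalized so that
\begin{equation}
\|h\|^2=\int\frac{|v|^2}{\epsilon},\quad
\|\nabla h\|^2=\int\frac{k^2|v|^2}{\epsilon},\quad
\|\Delta h\|^2=\int\frac{|k|^4|v|^2}{\epsilon},\quad
\|\nabla\eta\|^2=\int k^2|v|^2 .
\end{equation}
As in \cite{MS}, $\mathbb H$ is called \emph{regular} if $v$ and $\epsilon$ are
radial, $\epsilon$ is continuous and \emph{massive} (that is, $\inf\epsilon>0$),
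$h\in W^{2,2}(\R^d)$ and $\eta\in W^{1,2}(\R^d)$. The dispersion relation is of
\emph{superfluid type} if $c:=\inf_{k\neq0}\epsilon(k)/|k|>0$.

\subsection{Basic definitions}

The total momentum is conserved, and its value $P\in\R^d$ labels the fiber
Hamiltonians \cite{LLP}
\begin{equation}
\mathbb H_P=\frac{(P-P_f)^2}{2m}+\mathbb F+\sqrt\alpha\,\mathbb V
\end{equation}
on $\mathcal F$, where $P_f=\int k\,a_k^\dagger a_k\,dk$,
$\mathbb F=\int\epsilon(k)a_k^\dagger a_k\,dk$ and
$\mathbb V=\int(v(k)a_k+\overline{v(k)}a_k^\dagger)\,dk$. Since $\mathbb V$ is
infinitesimally bounded with respect to $\mathbb F$, the operator $\mathbb H_P$
has the same cores and the same form domain as its non-interacting part. The
objects of interest are the ground state energy and the \emph{effective mass
quotient},
\begin{equation}
E(P)=\inf\mathrm{spec}\,\mathbb H_P,\qquad M(P)=\frac{P^2}{2\,(E(P)-E(0))},
\end{equation}
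the latter being defined when $E(P)\neq E(0)$. The usual effective mass is the
limit of $M(P)$ as $P\to0$.

\subsection{Motivation and statement of the result}

The following heuristic picture identifies the relevant quantities. A particle at
rest produces the classical field $-\sqrt\alpha\,\overline v/\epsilon$, of energy
$-\alpha\|h\|^2$, and oscillates with frequency $\omega$ in the resulting well.
If it moves with a small velocity $u$, the field becomes
$-\sqrt\alpha\,\overline v/(\epsilon-u\cdot k)$ and carries a momentum close to
$\alpha\mpek u$. Here
\begin{equation}\label{def:omega}
\omega=\sqrt{\frac{2\alpha}{dm}}\,\|\nabla h\|,\qquad
\mpek=\frac2d\int\frac{k^2|v(k)|^2}{\epsilon(k)^3}\,dk .
\end{equation}
One therefore expects $E(P)$ to be close to
\begin{equation}
\Esc(P)=-\alpha\|h\|^2+\frac{d\omega}{2}+\frac{P^2}{2\alpha\mpek}.
\end{equation}
The lower bound will also involve the $\alpha$-independent constant
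\begin{equation}
\Lambda=\frac d2\,\frac{\|\nabla\eta\|^2}{\|\nabla h\|^2}
+\frac{d}{8m}\,\frac{\|\Delta h\|^2}{\|\nabla h\|^2}.
\end{equation}

\begin{thm}\label{thm}
Let $\mathbb H$ be regular.
\begin{enumerate}
\item[(a)] If $\epsilon$ is of superfluid type, then
\begin{equation}\label{limit}
\lim_{\substack{\alpha\to\infty\\ \alpha^{1/2}\ll|P|\ll\alpha}}\alpha^{-1}M(P)=\mpek ,
\end{equation}
where the limit is taken with $|P|/\alpha^{1/2}\to\infty$ and $|P|/\alpha\to0$.
\item[(b)] For every $L>0$ there are $C,\alpha_0>0$ such that, for
$\alpha\geq\alpha_0$ and $|P|\leq L\alpha$,
\begin{equation}\label{upper}
E(P)\leq\Esc(P)+CP^2\alpha^{-2}.
\end{equation}
\item[(c)] If $\epsilon$ is of superfluid type, there is $C>0$ such that, for
$\alpha\geq1$ and $|P|\leq\frac12c\mpek\alpha$,
\begin{equation}\label{lower}
E(P)\geq\Esc(P)-\Lambda-C\left(P^2\alpha^{-3/2}+|P|^4\alpha^{-3}\right).
\end{equation}
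\end{enumerate}
\end{thm}

Part (a) follows from the other two. Indeed, apply \eqref{upper} and
\eqref{lower} at the momenta $P$ and $0$, subtract, and multiply by
$2\alpha/P^2$. This gives
\begin{equation}
\left|\frac{2\alpha\,(E(P)-E(0))}{P^2}-\frac1{\mpek}\right|
\leq C\left(\frac{\alpha}{P^2}+\frac1{\sqrt\alpha}+\frac{P^2}{\alpha^2}\right),
\end{equation}
and the right side vanishes in the limit \eqref{limit}.

\begin{rem}
Theorem~\ref{thm} contains the third and principal theorem of \cite{MS}. There,
the error in \eqref{upper} is $O(|P|\alpha^{-1})$ and the last error in
\eqref{lower} is $O(|P|^3\alpha^{-2})$; both bounds follow from ours because
$|P|/\alpha$ is bounded. The first theorem of \cite{MS}, on the absolute ground
state energy, is a by-product of the proof (Remark~\ref{rem:ground}). The second,
on the divergence of $\lim_{P\to0}M(P)$, is a separate statement and is not
treated here.
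\end{rem}

\begin{rem}
For the Fr\"ohlich model, which is not regular, parabolic upper and lower bounds
were later proved in \cite{MMS} and \cite{BS}, and the Landau--Pekar formula for
the effective mass was established in \cite{Brooks}. Concavity of $E$ as a
function of $P^2$ is known for that model \cite{Polzer} and under a complete
monotonicity assumption \cite{DS} that is not made here. We use none of these
results, and no result of \cite{MS}.
\end{rem}

Most of the work in \cite{MS} goes into the upper bound. We keep the trial state
of that paper, a fixed-momentum component of a product state of a type considered
earlier by Nagy \cite{Nagy}, and also the Fourier representation of its overlaps.
In \cite{MS} the norm and the field, interaction and kinetic energies are then
estimated one at a time, using two-sided asymptotics for the moments of a weight.
The interaction is split into a main term and four remainders, and two
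contributions of order one have to be tracked until they cancel.

We add the three energies \emph{before} estimating anything. The Rayleigh
quotient, minus $\Esc(P)$, then takes the form $\int nZ/\int n$, which goes back
to the projection method of Peierls and Yoccoz \cite{PY}. The new observation is
that
\begin{equation}\label{sign}
\re Z\leq0\quad\text{everywhere.}
\end{equation}
This disposes of the terms of order $\alpha$, $\alpha^{1/2}$ and $1$ at once. If
the overlap $n$ were positive, the proof would be finished. Only its phase remains
to be controlled, and crude bounds suffice for that.

The lower bound uses the commutator method of Lieb and Yamazaki \cite{LY}, as
adapted in \cite{MS}, and we claim no new method there. We shorten the argument by
symmetrizing in $k\mapsto-k$, so that a single inequality controls all the
velocity-dependent integrals.

Below, $C$ stands for positive constants that may depend on $d$, $m$, $v$,
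$\epsilon$ and $L$, but on nothing else.

\section{Proofs}

In both bounds we use the notation
\begin{equation}
u=\frac{P}{\alpha\mpek},\qquad
\theta(k)=\frac{u\cdot k}{\epsilon(k)},\qquad
w(k)=\alpha\frac{|v(k)|^2}{\epsilon(k)} .
\end{equation}
The function $w$ is radial and $\theta$ is odd. By rotation invariance and
\eqref{def:omega},
\begin{equation}\label{moments}
\int w=\alpha\|h\|^2,\quad
\int w\,k_ik_j=\frac{m\omega^2}{2}\delta_{ij},\quad
\int\frac{w\theta}{\epsilon}\,k=\frac P2,\quad
\int w\theta^2=\frac{u\cdot P}{2}=\frac{P^2}{2\alpha\mpek},
\end{equation}
where integrals without a differential are over $k\in\R^d$. Regularity gives
\begin{equation}\label{finite}
\int w\,|k|^j\epsilon^{-l}\leq C\alpha\qquad(0\leq j\leq4,\ \ 0\leq l\leq3).
\end{equation}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm}(c)]
By assumption, $|\theta|\leq|u|/c\leq1/2$. Set $\gamma=(1-u^2/c^2)^{-1/2}$ and
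$\lambda=(2m\omega\gamma)^{-1}$. For even integrable $f$, the substitution
$k\mapsto-k$ gives the first of the relations
\begin{equation}\label{symm}
\int\frac{f}{1-\theta}=\int\frac{f}{1-\theta^2},\qquad
1\leq\frac1{1-\theta^2}\leq1+\gamma^2\theta^2\leq\gamma^2 .
\end{equation}
Let $\Phi\in\mathcal F$ be a unit vector with finitely many phonons and bounded,
compactly supported wave functions. Such vectors form a core for $\mathbb H_P$.
Put
\[
q=P_f-P+mu,\qquad
b_k=a_k+\sqrt\alpha\,\frac{(1-\lambda k^2)\overline{v(k)}}{\epsilon(k)-u\cdot k},
\]
and
\[
T=\frac{\|q\Phi\|^2}{2m},\qquad
S=\int(\epsilon-u\cdot k)\|b_k\Phi\|^2,\qquad
D=2\sqrt\alpha\,\re\int k^2v\,\langle\Phi|a_k\Phi\rangle .
\]
Expanding the squares in $T$ and $S$ shows that
\begin{equation}\label{squares}
\langle\Phi|\mathbb H_P|\Phi\rangle
=u\cdot P-\frac{mu^2}{2}+(T+S+\lambda D)-\int\frac{w\,(1-\lambda k^2)^2}{1-\theta}.
\end{equation}

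To bound $D$, let $B=\sqrt\alpha\int k\,v\,b_k$. Its $d$ components satisfy
$\sum_j[B_j,q_j]=\sqrt\alpha\int k^2v\,a_k$ and
$\sum_j[B_j,B_j^\dagger]=\alpha\|\nabla\eta\|^2$. The first identity gives
$D=2\re\langle q\Phi|(B^\dagger-B)\Phi\rangle$, with the inner product of
$\mathcal F^d$. Using the second,
\begin{equation}\label{LY}
\lambda|D|\leq T+2m\lambda^2\|(B^\dagger-B)\Phi\|^2
\leq T+8m\lambda^2\|B\Phi\|^2+4m\lambda^2\alpha\|\nabla\eta\|^2 .
\end{equation}
For $\xi=B\Phi$, the Cauchy--Schwarz inequality, \eqref{symm} and \eqref{moments}
yield
\[
\|\xi\|^4=\alpha\left|\int v\,\langle k\cdot\xi|b_k\Phi\rangle\right|^2
\leq S\int\frac{w\,\|k\cdot\xi\|^2}{1-\theta}
\leq S\,\gamma^2\,\frac{m\omega^2}{2}\,\|\xi\|^2 .
\]
By the choice of $\lambda$, this means $8m\lambda^2\|B\Phi\|^2\leq S$. Hence
\eqref{LY} implies
\[
T+S+\lambda D\geq-4m\lambda^2\alpha\|\nabla\eta\|^2
\geq-\frac d2\,\frac{\|\nabla\eta\|^2}{\|\nabla h\|^2}.
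\]
Again by \eqref{symm} and \eqref{moments}, the last integral in \eqref{squares} is
at most
\[
\int w\left(1+\gamma^2\theta^2-2\lambda k^2+\gamma^2\lambda^2|k|^4\right)
=\alpha\|h\|^2+\gamma^2\,\frac{u\cdot P}{2}-\frac{d\omega}{2\gamma}
+\frac d{8m}\,\frac{\|\Delta h\|^2}{\|\nabla h\|^2}.
\]
Altogether,
\begin{equation}\label{lower2}
E(P)\geq-\alpha\|h\|^2+\frac{d\omega}{2\gamma}+(2-\gamma^2)\frac{u\cdot P}{2}
-\frac{mu^2}{2}-\Lambda .
\end{equation}
Since $\gamma^{-1}\geq1-u^2/c^2$ and $\gamma^2\leq1+2u^2/c^2$, the right side is at
least $\Esc(P)-\Lambda-C(\sqrt\alpha\,u^2+\alpha|u|^4)$ for $\alpha\geq1$. This is
\eqref{lower}.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
We may assume $\alpha\geq1$, and we have $|u|\leq L/\mpek$.

\step{The trial state}
Let
\[
\psi(p)=e^{-p^2/(2m\omega)},\qquad
\varphi=-\sqrt\alpha\,(1+\theta)\,\frac{\overline v}{\epsilon},
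\]
and let $|\varphi\rangle$ be the normalized coherent state with
$a_k|\varphi\rangle=\varphi(k)|\varphi\rangle$. By \eqref{moments},
$\int k|\varphi|^2=P$. Keeping $\varphi$ fixed, we define for $Q\in\R^d$
\[
\phi_Q=\psi(Q-P_f)|\varphi\rangle,\qquad G(Q)=\|\phi_Q\|^2 .
\]
Our trial state is $\phi_P$. It lies in the form domain of $\mathbb H_P$, because
$\psi$ is a Gaussian and $\int\epsilon|\varphi|^2<\infty$. The identities
\begin{gather*}
a_k\phi_Q=\varphi(k)\phi_{Q-k},\qquad
\psi(p)\psi(p-k)=e^{-\frac{k^2}{4m\omega}}\psi(p-k/2)^2,\\
\frac{p^2}{2m}\psi(p)^2=\left(\frac{d\omega}{4}+\frac{m\omega^2}{8}\Delta_p\right)\psi(p)^2
\end{gather*}
express its energy in terms of $G$ alone:
\begin{equation}\label{energy}
\begin{split}
\langle\phi_P|\mathbb H_P|\phi_P\rangle
={}&\frac{d\omega}{4}G(P)+\frac{m\omega^2}{8}\Delta G(P)\\
&+\int w\left[(1+\theta)^2G(P-k)-2(1+\theta)e^{-\frac{k^2}{4m\omega}}G(P-k/2)\right].
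\end{split}
\end{equation}

\step{The kernel and its sign}
We have $\psi(p)^2=N\int e^{-m\omega y^2/4-ip\cdot y}dy$ with a constant $N>0$, and
$\langle\varphi|e^{iy\cdot P_f}|\varphi\rangle=\exp\int|\varphi|^2(e^{ik\cdot y}-1)$.
Together with $\int k|\varphi|^2=P$, this gives
\begin{equation}\label{fourier}
G(P-p)=N\int n(y)\,e^{ip\cdot y}\,dy,\qquad n=e^{-W+iA},
\end{equation}
where, after discarding integrands that are odd in $k$,
\[
W(y)=\frac{m\omega}{4}y^2+\int\frac w\epsilon(1+\theta^2)\big(1-\cos(k\cdot y)\big),
\qquad
A(y)=2\int\frac{w\theta}{\epsilon}\big(\sin(k\cdot y)-k\cdot y\big).
\]
Insert \eqref{fourier} into \eqref{energy}; Fubini's theorem applies since
$|n|\leq e^{-m\omega y^2/4}$. As $\Esc(P)=d\omega/2-\int w(1-\theta^2)$, we obtain
\begin{equation}\label{ratio}
\langle\phi_P|\mathbb H_P-\Esc(P)|\phi_P\rangle=N\int\re(nZ)\,dy,\qquad
\|\phi_P\|^2=N\int\re n\,dy,
\end{equation}
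with
\[
Z(y)=-\frac{d\omega}{4}-\frac{m\omega^2}{8}y^2
+\int w\left[1-\theta^2+(1+\theta)^2e^{ik\cdot y}
-2(1+\theta)e^{-\frac{k^2}{4m\omega}}e^{ik\cdot y/2}\right].
\]
Abbreviate $\kappa=k^2/(4m\omega)$ and $t=k\cdot y/2$. By \eqref{moments}, the first
two terms of $Z$ equal $-\int w\,(2\kappa+t^2)$. Discarding odd integrands once
more, we find $Z=-X+iY$ with
\begin{align}
X&=\int w\left[(1+\theta^2)(1-\cos2t)
+2\left(e^{-\kappa}\cos t-1+\kappa+\tfrac12t^2\right)\right],\label{X}\\
Y&=2\int w\,\theta\left[\sin2t-e^{-\kappa}\sin t\right].\label{Y}
\end{align}
Since $e^{-\kappa}\cos t\geq e^{-\kappa}(1-\frac12t^2)\geq1-\kappa-\frac12t^2$, both
terms in \eqref{X} are nonnegative. Thus $X\geq0$, which is \eqref{sign}, and
consequently
\begin{equation}\label{key}
\re(nZ)=e^{-W}(-X\cos A-Y\sin A)\leq e^{-W}\left(\tfrac12A^2X+|A||Y|\right).
\end{equation}

\step{Bound on the phase terms}
Let $s=\sqrt\alpha\,|y|$. We use \eqref{finite}, the bound
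$e^{-\kappa}\cos t\leq1$, and the inequalities $1-\cos r\leq r^2/2$,
$|\sin r|\leq|r|$ and $|\sin r-r|\leq|r|^3/6$. They give
\[
X\leq C(\sqrt\alpha+s^2),\qquad
|Y|\leq C|u|\sqrt\alpha\,s,\qquad
|A|\leq\frac{C|u|}{\sqrt\alpha}\,s^3,\qquad
W\leq Cs^2 .
\]
For a lower bound on $W$, fix $R$ with $\int_{|k|\leq R}|v|^2>0$. If $|y|\leq1/R$,
then $1-\cos(k\cdot y)\geq(k\cdot y)^2/3$ for $|k|\leq R$, so $W\geq s^2/C$. If
$|y|>1/R$, then $W\geq m\omega|y|/(4R)\geq s/C$. Hence $W\geq\min(s,s^2)/C$ for all
$y$.

Now \eqref{key} and $\cos A\geq1-\frac12A^2$ imply
\[
\re(nZ)\leq Cu^2(s^4+s^8)\,e^{-\min(s,s^2)/C},\qquad
\re n\geq e^{-Cs^2}-\frac C\alpha\,s^6\,e^{-\min(s,s^2)/C}.
\]
Integrating in the variable $\sqrt\alpha\,y$, we get, for $\alpha$ large enough,
\[
\int\re(nZ)\,dy\leq Cu^2\alpha^{-d/2},\qquad
\int\re n\,dy\geq C^{-1}\alpha^{-d/2}.
\]
By \eqref{ratio} and the variational principle, $E(P)\leq\Esc(P)+Cu^2$, which is
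\eqref{upper}.
\end{proof}

\begin{rem}\label{rem:ground}
For $P=0$ we have $A=0$, so \eqref{ratio} and \eqref{key} give $E(0)\leq\Esc(0)$ for
every $\alpha>0$. The derivation of \eqref{lower2} also works for arbitrary $P$ and
$\alpha>0$ if one takes $u=0$ and $\gamma=1$, and it then needs no superfluid
assumption. Hence, for every regular $\mathbb H$,
\[
\Esc(0)-\Lambda\leq\inf_PE(P)\leq\Esc(0),
\]
which is the first theorem of \cite{MS}.
\end{rem}

\end{document}
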